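\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\FF}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dG}{d\Gamma}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Analyticity and Kinks of the Ground State Energy\\ of the Massless Nelson Model at Arbitrary Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the ground state energy of the translation invariant massless Nelson model at total momenta $|P|<1$, with no restriction on the coupling constant. For form factors that are bounded near the origin, we prove that the energy is jointly analytic in the coupling and the momentum wherever it is differentiable in the momentum. In particular it is analytic near $P=0$ at every coupling. In dimensions $d\ge4$ it is analytic everywhere. In dimension three it is piecewise analytic for radial form factors, and we show by an example that kinks do occur.
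\end{abstract}

\section{Introduction and Results}

The massless Nelson model \cite{Nel} couples a non-relativistic particle in $\R^d$, $d\ge3$, linearly to a scalar field of mass zero. Without an external potential the total momentum $P$ is conserved, and the Hamiltonian is a direct integral of operators $H_\lambda(P)$, where $\lambda\in\R$ is the coupling constant. Our subject is the regularity of
\[
E_\lambda(P):=\inf\sigma(H_\lambda(P))
\]
in the region $|P|<1$, where the bare particle is slower than the bosons. There is no spectral gap above $E_\lambda(P)$, so analytic perturbation theory does not apply.

After the work of Fr\"ohlich \cite{Fr73,Fr74} and Pizzo \cite{Piz}, Abdesselam and Hasler \cite{AH} proved that $E_\lambda(P)$ is jointly real analytic in the region\footnote{The arXiv version of \cite{AH} prints the exponent $-3/2$. The estimate proved there gives $+3/2$.}
\begin{equation}\label{AH}
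|\lambda|<\tfrac12(1-|P|)^{3/2}\,\big\|\widehat\rho/|k|\big\|_2^{-1},
\end{equation}
where $\widehat\rho$ is the form factor. Related results, all at small coupling, treat the model without ultraviolet cutoff \cite{BDP}, non-relativistic QED \cite{FP} and moving atoms \cite{FFS}. To our knowledge, the regularity known at arbitrary coupling comes from concavity. Hasler, Hinrichs and Siebert \cite{HHS} use that $E_\lambda$ is twice differentiable almost everywhere to construct dressed one-particle states. For a class of form factors $E_\lambda$ is a concave function of $|P|^2$; see Polzer \cite{Pol} and the references there. These results do not show that $E_\lambda$ is $C^1$ on any open set.

The natural guess is that $E_\lambda(P)$ is analytic on all of $\R\times\{|P|<1\}$. We show that this is true for $d\ge4$ and false for $d=3$, and that the only obstruction to analyticity is a jump of the velocity $\nabla E_\lambda$. Such a jump cannot be arbitrarily small. This is an analogue of the Thouless effect in the Ising chain with $1/r^2$ interaction \cite{Th,SS,ACCN}.

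The proof of analyticity has two parts. First we show that the model with infrared cutoff $\sigma$ has a spectral gap of order $\sigma$. We add the bosons shell by shell as in \cite{Piz}, but we use positivity in place of perturbation theory, in an argument inspired by the energy--entropy estimates of \cite{SS}. Then we treat the bosons below the cutoff as a gas of time intervals, as in \cite{AH}, and expand around the gapped interacting system. The counterexample realizes, inside the Nelson model, the mechanism behind localization in the spin boson model \cite{AYH,FS,BHKP}.

We now define the model. Let $\FF$ be the bosonic Fock space over $L^2(\R^d)$, with vacuum $\Omega$. Put $H_f=\dG(|k|)$, $P_f=\dG(k)$ and $\phi(f)=a(f)+a^*(f)$. As in \cite{AH}, $\rho$ is real, with $\widehat\rho/|k|^{1/2}$ and $\widehat\rho/|k|$ square integrable, and
\[
H_\lambda(P)=\tfrac12(P-P_f)^2+H_f+\lambda\,\phi\big(\widehat\rho/\sqrt{2|k|}\big).
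\]
No sign condition is imposed on $\widehat\rho$. The results depend on two quantities:
\begin{align*}
\kappa_\lambda&:=\limsup_{\sigma\downarrow0}\ \frac{\lambda^2}{\sigma}\int_{|k|<\sigma}\frac{|\widehat\rho(k)|^2}{2|k|^2}\,dk,\\
J_\lambda(P)&:=\max_{|e|=1}\ \lim_{t\downarrow0}\frac{2E_\lambda(P)-E_\lambda(P+te)-E_\lambda(P-te)}{t}.
\end{align*}
If $\widehat\rho$ is bounded near the origin, then $\kappa_\lambda<\infty$ for $d=3$ and $\kappa_\lambda=0$ for $d\ge4$. If $d=3$ and $\widehat\rho$ is continuous at the origin, then $\kappa_\lambda=2\pi\lambda^2|\widehat\rho(0)|^2$. Since $E_\lambda(P)-P^2/2$ is concave, $J_\lambda(P)$ is well defined, and it vanishes exactly when $E_\lambda$ is differentiable at $P$. It is the size of the jump of the velocity.

\begin{theorem}\label{main}
For every $p<1$ and $\bar\kappa<\infty$ there is $\eps_0=\eps_0(p,\bar\kappa)>0$ with the following property. If $|P|\le p$, $\kappa_\lambda\le\bar\kappa$ and
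\[
\min\{\kappa_\lambda,J_\lambda(P)\}\le\eps_0,
\]
then $E$ is real analytic in both variables in a neighborhood of $(\lambda,P)$.
\end{theorem}

\begin{proof}
By \eqref{pos} below we may replace $\widehat\rho$ by $|\widehat\rho|$, so the case $\lambda=0$ is covered by \eqref{AH}. For $\lambda\ne0$ and small $\eps_0$, Lemma~\ref{smalljump} gives $J_\lambda(P)\le\max\{\eps_0,C\sqrt{\eps_0}\}$, and Proposition~\ref{analytic} applies.
\end{proof}

\begin{corollary}\label{cor}
Assume $\kappa_1<\infty$, and consider momenta $|P|<1$.
\begin{enumerate}
\item[(a)] $E$ is jointly analytic at $(\lambda,P)$ if and only if $E_\lambda$ is differentiable at $P$. For each $\lambda$ the exceptional momenta form a relatively closed null set.
\item[(b)] $E$ is analytic in a neighborhood of $\R\times\{0\}$. In particular the inverse effective mass $\partial_{P_1}^2E_\lambda(0)$ is an analytic function of $\lambda$ on all of $\R$.
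\item[(c)] If $\kappa_1=0$, then $E$ is analytic on $\R\times\{|P|<1\}$.
\item[(d)] If $\rho$ is radial, then for each $\lambda$ and $p<1$ the exceptional momenta with $|P|\le p$ form at most $2/\eps_0(p,\kappa_\lambda)$ spheres.
\end{enumerate}
\end{corollary}

\begin{proof}
Parts (a) and (c) follow from Theorem~\ref{main}, since concave functions are differentiable almost everywhere. By Lemma~\ref{basic}(a), $0\le E_\lambda(P)-E_\lambda(0)\le P^2/2$. Hence $J_\lambda(0)=0$, which gives (b). In (d), the radial derivative of $P^2/2-E_\lambda(P)$ is nondecreasing with values in $[0,2]$, and each of its jumps exceeds $\eps_0$.
\end{proof}

The exceptional spheres cannot be removed from the statement.

\begin{theorem}\label{kink}
Let $d=3$. There are a bounded, radial, compactly supported $\widehat\rho\ge0$ and a momentum $P$ with $0<|P|<1$ such that $E_1$ is not differentiable at $P$.
\end{theorem}

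Theorem~\ref{kink} is proved in Section~\ref{seckink}.

\begin{remark}
We keep the ultraviolet cutoff. We do not treat singular form factors with $\kappa_1=\infty$, which \eqref{AH} does cover at small coupling. The form factor in Theorem~\ref{kink} is built for the purpose and is discontinuous at the origin. We do not decide whether kinks occur for a given standard choice, such as a Gaussian.
\end{remark}

\section{Positivity and Infrared Cutoffs}

From now on $\lambda\neq0$ is fixed and omitted from the notation. We write $A[f]$ for the quadratic form of an operator $A$. The second quantization of a phase factor commutes with $H_f$ and $P_f$, so we may assume that
\begin{equation}\label{pos}
H(P)=\tfrac12V^2+H_f-\phi(v),\qquad V:=P-P_f,\qquad v:=|\lambda\widehat\rho|/\sqrt{2|k|}.
\end{equation}
The function $v$ is even. Put $\eta(\sigma)=\int_{|k|<\sigma}v^2/|k|$.

For $\sigma>0$ let $\FF^\sigma$ be the Fock space over $\{|k|\ge\sigma,\ v(k)>0\}$. Let $H^\sigma(P)$ be the operator \eqref{pos} on $\FF^\sigma$, and $E^\sigma(P)$ the bottom of its spectrum. The superscript $0$ refers to the full operator on $\FF$. Suppose we add a further set $S$ of modes, with field momentum $K$ and field energy $Y\ge|K|$. The Hamiltonian becomes
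\begin{equation}\label{add}
H^\sigma(P-K)+Y-\phi(v\one_S),\qquad\text{where}\quad H^\sigma(P-K)=H^\sigma(P)-K\cdot V+\tfrac12K^2 .
\end{equation}

Following \cite{Fr73}, we regard Fock vectors as functions on finite sets of momenta. Then $V$ and $H_f$ are multiplication operators and $\phi(v)$ preserves positivity. A real $f$ in the form domain, with positive and negative parts $f^\pm$, therefore satisfies
\begin{equation}\label{BD}
H^\sigma(P)[f^+]+H^\sigma(P)[f^-]\le H^\sigma(P)[f].
\end{equation}
The Neumann series shows that, for $\sigma>0$, the resolvents of $H^\sigma(P)$ below its spectrum map nonzero nonnegative vectors to strictly positive ones. The next lemma collects known facts.

\begin{lemma}\label{basic}
\begin{enumerate}
\item[(a)] For $\sigma\ge0$ the function $E^\sigma(P)-P^2/2$ is concave. Moreover, for all $P$ and $K$,
\[
0\le E^\sigma(P)-E^\sigma(0)\le P^2/2,\qquad E^\sigma(P-K)\ge E^\sigma(P)-|P||K| .
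\]
\item[(b)] If $|P|<1$ and $0\le\sigma'\le\sigma$, then $0\le E^\sigma(P)-E^{\sigma'}(P)\le\eta(\sigma)/(1-|P|)$.
\item[(c)] If $|P|<1$ and $\sigma>0$, then $H^\sigma(P)$ has no essential spectrum below $E^\sigma(P)+(1-|P|)\sigma/2$. In particular $E^\sigma(P)$ is a simple isolated eigenvalue with a strictly positive eigenvector.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{add} the function $t(P)=P^2/2-E^\sigma(P)+E^\sigma(0)$ is convex. It is even, so $t\ge0$. Gross's inequality $E^\sigma(P)\ge E^\sigma(0)$ \cite{Gr}, which only uses that $v$ is real and even, gives $t\le P^2/2$. The last bound follows at once if $|K|\ge|P|$. If $0<|K|<|P|$, put $K'=|P|K/|K|$. Convexity gives
\[
t(P-K)-t(P)\le\frac{|K|}{|P|}\,t(P-K')\le|P||K|-P\cdot K,
\]
which implies the bound.

(b) For the first inequality put the added modes in the vacuum. For the second, bound \eqref{add} below by $E^\sigma(P)+(1-|P|)Y-\phi(v\one_S)$ and complete the square.

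(c) Choose a smooth radial $\tilde\omega$ with $\max\{|k|,\sigma/2\}\le\tilde\omega\le\max\{|k|,\sigma\}$. It is subadditive. The operator $H^\sigma(P)$ is a direct summand of the massive Nelson Hamiltonian with dispersion $\tilde\omega$ and coupling $v\one_{|k|\ge\sigma}$. Let $\tilde E$ be the ground state energy of the latter. By the HVZ theorem \cite{Fr74,Mo}, its essential spectrum begins at the infimum of $\tilde E(P-\sum k_i)+\sum\tilde\omega(k_i)$ over $n\ge1$ and $k_1,\dots,k_n$. By (a) and \eqref{add} this is at least $E^\sigma(P)+(1-|P|)\sigma/2$. The last statement is the Perron--Frobenius theorem.
\end{proof}

We shall also use coherent states. Let $S$ be a spherical shell and $\varpi$ a function on $S$ comparable to $|k|$. With $b(k)=a(k)-v(k)/\varpi(k)$ put
\[
H_\varpi:=\int_S\varpi\,b^*b\,dk=\dG(\varpi)-\phi(v\one_S)+\eta_\varpi,\qquad\eta_\varpi:=\int_Sv^2/\varpi .
\]
This operator is unitarily equivalent to $\dG(\varpi)$. Its normalized ground state $\Omega_\varpi$ is nonnegative, and $\Omega_\varpi^2$ is the law of a Poisson process of intensity $v^2/\varpi^2$. We have
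\begin{equation}\label{coh}
H_\varpi\ge(\inf\varpi)\big(1-|\Omega_\varpi\rangle\langle\Omega_\varpi|\big),\qquad \dG(\varpi)\le2H_\varpi+2\eta_\varpi .
\end{equation}

\section{A Spectral Gap at Arbitrary Coupling}

In this section and the next, $|P|\le p$, $\kappa:=\kappa_\lambda\le\bar\kappa$ and $J:=J_\lambda(P)$. The constants $c,C>0$ depend only on $p$ and $\bar\kappa$. The symbol $o(1)$ refers to $\sigma\to0$ and may depend on all the data. Thus $\eta(\sigma)\le(\kappa+o(1))\sigma$. Put $h^\sigma=H^\sigma(P)-E^\sigma(P)$ and
\[
\ell(K)=\lim_{t\downarrow0}\frac{E(P)-E(P-tK)}t .
\]
By Lemma~\ref{basic}(a), $\ell$ is sublinear, $E(P-K)=E(P)-\ell(K)+o(|K|)$ as $K\to0$, and
\[
|\ell(K)|\le p|K|,\qquad0\le\ell(K)+\ell(-K)\le J|K|,\qquad J\le2 .
\]
The first lemma says that states of low energy have a velocity close to a supergradient of $E$.

\begin{lemma}\label{vel}
There are positive numbers $\eps_\sigma=o(1)$ such that, on $\FF^\sigma$ and for all $K\in\R^d$,
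\[
K\cdot V\le\ell(K)+\eps_\sigma|K|\,(1+h^\sigma/\sigma).
\]
\end{lemma}

\begin{proof}
By \eqref{add} and Lemma~\ref{basic}(b), $h^\sigma-q\cdot V+q^2/2\ge E(P-q)-E(P)-C\sigma$. For $|q|=\sqrt\sigma$ this gives $q\cdot V\le\ell(q)+h^\sigma+o(\sqrt\sigma)$. Divide by $\sqrt\sigma$.
\end{proof}

Lemma~\ref{basic}(c) does not exclude excited eigenvalues much closer to $E^\sigma(P)$ than $\sigma$. The next proposition does.

\begin{proposition}\label{gap}
There are $\eps_1,c_1>0$, depending only on $p$ and $\bar\kappa$, with the following property. If $\min\{\kappa,J\}\le\eps_1$, then for a sequence of cutoffs $\sigma\to0$ we have $h^\sigma\ge c_1\sigma$ on the orthogonal complement of the ground state.
\end{proposition}

\begin{proof}
We choose, in this order, $\delta$ small, $M$ large, $\theta$ small and $\eps_1$ small, all depending only on $p$ and $\bar\kappa$. Then we choose $\sigma_0$ small. The constants $c,C$ do not depend on these choices. Put $\sigma_n=\theta^n\sigma_0$, and write $\FF_n,H_n,E_n,h_n$ for the objects with cutoff $\sigma_n$.

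\medskip\noindent\emph{Step 1: adding one shell.}
Apply \eqref{add} to $S=\{\sigma_{n+1}\le|k|<\sigma_n\}$. Put $\varpi=|k|-\ell(k)$ and $\sigma=\sigma_n$. Use as a trial state the ground state of $H_n(P)$ tensored with $\Omega_\varpi$, and let $\langle\cdot\rangle$ be its expectation. We get
\[
E_{n+1}(P)\le E_n(P)-\eta_\varpi+\int_S\frac{v^2}{\varpi^2}\big(\ell(k)-k\cdot\langle V\rangle\big)dk+\tfrac12\langle K^2\rangle .
\]
Here $\langle K^2\rangle\le C\sigma^2$, and $-k\cdot\langle V\rangle\le\ell(-k)+\eps_\sigma|k|$ by Lemma~\ref{vel}. Hence
\begin{equation}\label{upper}
E_{n+1}(P)\le E_n(P)-\eta_\varpi+(C\kappa J+o(1))\sigma .
\end{equation}

For a lower bound write
\[
H_{n+1}(P)-E_n(P)+\eta_\varpi=H_\varpi+\big\{H_n(P-K)-E_n(P)+\dG(\ell)\big\}.
\]
Let $G$ be the set of shell configurations with $Y\le\eps_\sigma^{-1/2}\sigma$. Since $\ell(K)\le\dG(\ell)$, Lemma~\ref{vel} shows that on $G$ the term in braces is at least $\frac12h_n-o(\sigma)$. Off $G$, Lemma~\ref{basic}(a) bounds it below by $-\dG(p|k|-\ell)\ge-\frac{1+p}2\dG(\varpi)$. Let $G'$ be the set where $Y>(\eps_\sigma^{-1/2}-1)\sigma$. From $a=b+v/\varpi$ we obtain
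\[
\big(\one_{G^c}\dG(\varpi)\big)[f]^{1/2}\le\Big(\int_S\varpi\,\|\one_{G'}a(k)f\|^2dk\Big)^{1/2}\le H_\varpi[f]^{1/2}+\eta_\varpi^{1/2}\|\one_{G'}f\|.
\]
By Markov's inequality and \eqref{coh}, $\eta_\varpi\|\one_{G'}f\|^2\le o(1)(H_\varpi[f]+\sigma\|f\|^2)$. Since $(1+p)/2<1$, the contribution of $G^c$ is absorbed by $H_\varpi$ up to $o(\sigma)$. Together with \eqref{upper}, for small $\eps_1$ and $\sigma_0$, this gives
\begin{equation}\label{shell}
h_{n+1}\ge\tfrac12h_n\one_G+cH_\varpi-\delta\sigma_{n+1}.
\end{equation}

\medskip\noindent\emph{Step 2: tunneling amplitudes.}
Let $\mathcal C_n$ be the set of pairs $(f,g)$ of nonnegative unit vectors in $\FF_n$ with $fg=0$ and $h_n[f],h_n[g]\le\delta\sigma_n$. For $|q|\le M\sigma_n$ put $A_n(q)=H_n(P-q)-E_n(P)+M\sigma_n$. By Lemma~\ref{vel},
\begin{equation}\label{Ah}
\tfrac12h_n\le A_n(q)\le2h_n+3M\sigma_n .
\end{equation}
Put $D_\gamma(A;f,g)=\gamma^2(f,(A+\gamma)^{-1}g)$ and $\gamma_n=M^2\sigma_n$. Define
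\[
\Delta_n=\inf\big\{D_{\gamma_n}(A_n(q);f,g):\ (f,g)\in\mathcal C_n,\ |q|\le M\sigma_n\big\},
\]
with $\inf\emptyset=\infty$. In Steps 3 and 4 we show that
\begin{equation}\label{rec}
\Delta_0>0,\qquad\Delta_{n+1}\ge\Delta_n/8 .
\end{equation}
This proves the proposition, for the following reason. If $\mathcal C_n\neq\emptyset$, then $\Delta_n\le\gamma_n=\theta^n\gamma_0$. For $\theta<1/8$, \eqref{rec} therefore forces $\mathcal C_n=\emptyset$ for large $n$. Suppose that $h_n\le\delta\sigma_n/2$ on a two-dimensional space of real vectors. By continuity this space contains a vector $\psi$ with $\|\psi^+\|=\|\psi^-\|=1$, and then $(\psi^+,\psi^-)\in\mathcal C_n$ by \eqref{BD}. So we can take $c_1=\delta/2$.

\medskip\noindent\emph{Step 3: the first scale.}
Let $A=A_0(q)$. The operator $1-|\Omega\rangle\langle\Omega|$ preserves positivity, so the resolvent identity gives
\[
(f,(A+\gamma_0)^{-1}g)\ge\big(f,(A+\gamma_0+1)^{-1}\Omega\big)\big((A+\gamma_0)^{-1}\Omega,g\big).
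\]
The right side is continuous under convergence of $q$ and weak convergence of $f$ and $g$. It is positive if $f$ and $g$ are nonnegative and nonzero. Let $\delta\le(1-p)/8$. Then each vector occurring in $\mathcal C_0$ has at least half of its squared norm in the spectral subspace $h_0\le(1-p)\sigma_0/4$. This subspace is finite dimensional by Lemma~\ref{basic}(c). So weak limits of such vectors are nonzero, and $\Delta_0>0$.

\medskip\noindent\emph{Step 4: the recursion.}
Let $(f,g)\in\mathcal C_{n+1}$, $|q|\le M\sigma_{n+1}$, $A=A_{n+1}(q)$ and $\psi=f-g$. Put $A_\gamma=\gamma A(A+\gamma)^{-1}$. For every real vector $\varphi$,
\[
A_\gamma[\varphi]-A_\gamma[|\varphi|]=4D_\gamma(A;\varphi^+,\varphi^-).
\]
Let $1/\tau=1/\gamma_{n+1}-1/\gamma_n$. By the spectral theorem,
\[
A_{\gamma_{n+1}}[\psi]=\min_\varphi\big\{A_{\gamma_n}[\varphi]+\tau\|\varphi-\psi\|^2\big\},
\]
and the minimizer is $\varphi=\tau(A_{\gamma_n}+\tau)^{-1}\psi$. Use $|\varphi|$ as a competitor in the same problem for $|\psi|$. Since $\big\||\varphi|-|\psi|\big\|\le\|\varphi-\psi\|$, we obtain
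\begin{equation}\label{mono}
D_{\gamma_{n+1}}(A;f,g)\ge D_{\gamma_n}(A;\varphi^+,\varphi^-).
\end{equation}
By \eqref{BD} and \eqref{Ah},
\[
A[\varphi^\pm]\le A[\varphi]\le A[\psi]\le CM\sigma_{n+1},\qquad\|\varphi-\psi\|^2\le A[\psi]/\tau\le C/M .
\]

Now decompose $\varphi^\pm$ into fibers $\varphi^\pm_\zeta\in\FF_n$, indexed by the shell configuration $\zeta$. By \eqref{shell} and \eqref{coh}, each of $f$ and $g$ lies within $C\sqrt\delta$ of a unit vector of the form $\bar f\otimes\Omega_\varpi$. So the functions $\zeta\mapsto\|\varphi^\pm_\zeta\|$ lie within $C(\sqrt\delta+M^{-1/2})$ of $\Omega_\varpi$ in $L^2$. Also, \eqref{shell} and \eqref{Ah} give $(h_n\one_G)[\varphi^\pm]\le CM\theta\sigma_n$. Call $\zeta$ \emph{good} if, for both signs,
\[
\|\varphi^\pm_\zeta\|\ge\tfrac12\Omega_\varpi(\zeta)>0,\qquad Y(\zeta)\le\tfrac12M\sigma_n,\qquad h_n[\varphi^\pm_\zeta]\le\tfrac14\delta\sigma_n\Omega_\varpi(\zeta)^2 .
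\]
The second condition implies $\zeta\in G$ when $\sigma_0$ is small. By Markov's inequality, the configurations that are not good have $\Omega_\varpi^2$-probability at most $C(\delta+1/M+M\theta/\delta)\le1/2$. For good $\zeta$ the normalized fibers form a pair in $\mathcal C_n$.

Finally we freeze the shell. Removing the term $-\phi(v\one_S)$ from $A$ decreases the matrix elements of the resolvent between nonnegative vectors, by the resolvent identity. What remains is a nonnegative operator that acts on the fiber $\zeta$ as
\[
A_n(q+K)+\big\{Y+E_n(P)-E_{n+1}(P)+M\sigma_{n+1}-M\sigma_n\big\}.
\]
For good $\zeta$ we have $|q+K|\le M\sigma_n$, and the number in braces is negative by Lemma~\ref{basic}(b). Hence
\[
D_{\gamma_n}(A;\varphi^+,\varphi^-)\ge\Delta_n\int_{\rm good}\|\varphi_\zeta^+\|\,\|\varphi^-_\zeta\|\,d\zeta\ge\Delta_n/8 .
\]
With \eqref{mono} this proves \eqref{rec}.
\end{proof}

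\begin{lemma}\label{smalljump}
If $\min\{\kappa,J\}\le\eps_1$, then $J\le C\sqrt\kappa$.
\end{lemma}

\begin{proof}
Take $\sigma$ from Proposition~\ref{gap}, and let $u_\sigma$ be the expectation of $V$ in the ground state. Split a unit vector $f$ into its ground state component and the rest. Lemma~\ref{vel} and the gap give
\[
\big|(q\cdot(V-u_\sigma))[f]\big|\le C|q|\big((h^\sigma[f]/\sigma)^{1/2}+h^\sigma[f]/\sigma\big).
\]
Therefore $E^\sigma(P+q)\ge E^\sigma(P)+u_\sigma\cdot q-Cq^2/\sigma$ for $|q|\le c\sigma$. By Lemma~\ref{basic}(b),
\[
2E(P)-E(P+q)-E(P-q)\le Cq^2/\sigma+C(\kappa+o(1))\sigma .
\]
Taking $|q|=s\sigma$ and $\sigma\to0$ gives $J\le C(s+\kappa/s)$ for all $0<s\le c$. Optimize in $s$, and use $J\le2$ if $\kappa>c^2$.
\end{proof}

\section{Polymer Expansion}

This section is devoted to the following result.

\begin{proposition}\label{analytic}
There is $\eps_2\in(0,\eps_1]$, depending only on $p$ and $\bar\kappa$, such that $E$ is jointly analytic near $(\lambda,P)$ whenever $J\le\eps_2$.
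\end{proposition}

Choose a vector $u$ with $u\cdot K\le\ell(K)$ for all $K$. Then $|u|\le p$ and $\ell(K)\le u\cdot K+J|K|$. Lemma~\ref{vel} gives
\begin{equation}\label{vel2}
\pm K\cdot(V-u)\le(J+\eps_\sigma)|K|(1+h^\sigma/\sigma).
\end{equation}
We shall choose, in this order, $M$ large, $M'$ large and $\eps_2$ small, all depending only on $p$ and $\bar\kappa$. Then we fix a small $\sigma$ from Proposition~\ref{gap}. Write $h=h^\sigma$, let $\psi>0$ be its normalized ground state, and put $\Pi=|\psi\rangle\langle\psi|$.

\subsection{The Poisson Representation}

For $z=(\beta,P')\in\C^{1+d}$ near $z_0=(1,P)$ put
\[
H_{\beta,P'}=\beta\big(\tfrac12(P'-P_f)^2+H_f\big)-\phi(v).
\]
For real $z$ the bottom of its spectrum is $\beta E_{\lambda/\beta}(P')$. It suffices to show that this function is analytic at $z_0$. Below, $z$ lies in a polydisc around $z_0$ whose radius is chosen last. On $\FF^\sigma$ define
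\[
h_z(K,Y)=H^\sigma_{\beta,P'-K}-E^\sigma(P)+u\cdot K+(\beta-1)Y,\qquad(K,Y)\in\C^{d+1}.
\]
These operators come from closed sectorial forms with a common domain, holomorphic in $(z,K,Y)$. So their semigroups are holomorphic in these parameters \cite{Kato}.

Let $L=M/\sigma$ and $T=NL$, and divide $[0,T]$ into blocks $B_1,\dots,B_N$ of length $L$. A \emph{particle} is a pair $x=(k,I)$ with $|k|<\sigma$ and $I=[t_1,t_2]\subset[0,T]$. On the set $\mathbb X$ of particles consider the measure
\[
\nu(dx)=v(k)^2e^{-(|k|-u\cdot k)|I|}\,dk\,dt_1\,dt_2 .
\]
Its total mass is at most $T\eta(\sigma)/(1-p)$. A finite configuration of particles with weights $s_x\in[0,1]$ defines the step function
\[
(K,Y)(t)=\sum_xs_x\,(k_x,|k_x|)\,\one_{I_x}(t).
\]
The letter $\xi$ always denotes a configuration with all weights equal to one. Let $U_j$ be the time ordered exponential of $-h_z(K(t),Y(t))$ over $B_j$. It is a finite product of semigroups. Let $\E$ be the expectation for the Poisson process $\xi$ with intensity $\nu$, and put
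\[
Z=\E\,(\psi,U_N\cdots U_1\psi).
\]

Let $z$ be real and $\Psi=\psi\otimes\Omega$. Expand $e^{-TH_{\beta,P'}}$ in the coupling to the bosons with $|k|<\sigma$. Each such boson is emitted at a time $t_1$ and absorbed at a later time $t_2$. In between it shifts the momentum by $k$ and has energy $\beta|k|$. All terms are nonnegative, and their sum is
\[
(\Psi,e^{-TH_{\beta,P'}}\Psi)=e^{\nu(\mathbb X)-TE^\sigma(P)}Z .
\]
The left side is at most $e^{-T\beta E_{\lambda/\beta}(P')}$. It decreases if we drop the bosons with $|k|<\sigma'$, and by Lemma~\ref{basic}(c) it then decays at the rate $\beta E^{\sigma'}_{\lambda/\beta}(P')$. Letting $\sigma'\to0$ and using Lemma~\ref{basic}(b), we find
\begin{equation}\label{limit}
\beta E_{\lambda/\beta}(P')=\lim_{N\to\infty}\Big(E^\sigma(P)-\frac{\nu(\mathbb X)}T-\frac1T\log Z\Big)\qquad(z\text{ real}).
\end{equation}

\subsection{The Key Estimate}

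Put $R_j=U_j-\Pi$, $a=(1+p)/2$ and $b=(1-p)/8$, and let $M\ge1/b$. Define
\[
w_j(x)=(a|k|-u\cdot k)\,|I\cap B_j|+\frac{|k|}\sigma\,\one\{I\cap B_j\neq\emptyset\}\ge0 .
\]
For $X\subset\{1,\dots,N\}$ put $w_X=\sum_{j\in X}w_j$ and $w_X(\xi)=\sum_{x\in\xi}w_X(x)$. Let $w$ be the sum over all blocks. Then $w(x)\le((a+b)|k|-u\cdot k)|I|+2$, and therefore
\[
\tilde\nu(dx):=e^{(1+b)w(x)}\nu(dx)\le Cv(k)^2e^{-b|k||I|}\,dk\,dt_1\,dt_2 .
\]
Integrating over $t_1$ and $t_2$ gives $\int w_j\,d\tilde\nu\le C(L+1/\sigma)\eta(\sigma)$. Hence
\begin{equation}\label{m}
\int w_j\,d\tilde\nu\le m:=C_1M,
\end{equation}
where $C_1$ depends only on $p$ and $\bar\kappa$. Put $\epsilon=2e^{-c_1M}$. The point is that $\epsilon m\to0$ as $M\to\infty$.

\begin{lemma}\label{key}
Evaluate $R_j$ at a configuration $\xi$ together with particles $x_1,\dots,x_l$ of weights $s_1,\dots,s_l\in[0,1]$. Then for $0\le n\le l$,
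\[
\|\partial_{s_1}\cdots\partial_{s_n}R_j\|\le\epsilon\,n!\,\prod_{i\le n}w_j(x_i)\,\prod_{i\le l}e^{w_j(x_i)}\ \big(1+e^{w_j(\xi)-m}\big).
\]
\end{lemma}

\begin{proof}
We show that
\begin{equation}\label{Rj}
\|R_j\|\le\epsilon\big(1+e^{\sum_xs_xw_j(x)-m}\big)
\end{equation}
holds even after $(K,Y)$ is shifted by a complex step function $(K',Y')$ with $|K'|,|Y'|\le3\sigma$. This suffices. A derivative vanishes unless its particle meets $B_j$, and in that case $w_j(x_i)\ge|k_i|/\sigma$. So we can apply Cauchy's estimate with radii $e/(nw_j(x_i))$ and use $n^n\le e^nn!$.

Let $\mathcal Y$ be the sum of $s_x|k_x|$ over the particles meeting $B_j$. Suppose first that $\mathcal Y>M'\sigma$. Put $Q=P-K-\Re K'$. At $z=z_0$,
\[
\Re h_z(K+K',Y+Y')\ge H^\sigma(Q)-E^\sigma(P)+u\cdot K-C\sigma .
\]
Changing $z$ changes the form by at most $C'|z-z_0|(H^\sigma(Q)+C'+Y)$, where $C'$ does not depend on $K$ or $Y$. By Lemma~\ref{basic}(a), for $z$ close to $z_0$ we get $\Re h_z\ge-(aY-u\cdot K)-C\sigma$. Hence
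\[
\|R_j\|\le1+\|U_j\|\le2e^{CM-M'}e^{\sum_xs_xw_j(x)} .
\]
This implies \eqref{Rj} if $M'$ is large.

Now suppose that $\mathcal Y\le M'\sigma$. By \eqref{vel2}, the form $W=h_z(K+K',Y+Y')-h$ satisfies
\[
|(f,Wg)|\le\tau\,\|(h+\sigma)^{1/2}f\|\,\|(h+\sigma)^{1/2}g\| ,
\]
where $\tau$ is as small as we wish if $\eps_2$, $\sigma$ and $|z-z_0|$ are small. Let $\tau\le1/2$. A solution of $\dot f=-(h+W)f$ obeys $\frac d{dt}\|f\|^2\le-(h+\sigma)[f]+2\sigma\|f\|^2$. So $\int_0^L(h+\sigma)[f]\,dt\le e^{2M}\|f(0)\|^2$, and the same holds for $W=0$. Duhamel's formula and Proposition~\ref{gap} now give
\[
\|R_j\|\le\|U_j-e^{-Lh}\|+\|e^{-Lh}-\Pi\|\le\tau e^{2M}+e^{-c_1M}\le\epsilon .\qedhere
\]
\end{proof}

\subsection{Absence of Zeros}

For an interval $\gamma=\{j,\dots,j'\}$ put $r_\gamma=(\psi,R_{j'}\cdots R_j\psi)$. For $\Lambda\subset\{1,\dots,N\}$ define
\[
\Xi_\Lambda=\sum_{S\subset\Lambda}\ \prod_{\gamma}r_\gamma,\qquad Z(\Lambda)=\E\,\Xi_\Lambda ,
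\]
where $\gamma$ runs over the connected components of $S$. Since $\Pi$ has rank one, $Z=Z(\{1,\dots,N\})$. We control $Z(\Lambda)$ by an induction on $\Lambda$ in the style of Dobrushin \cite{Dob}.

The dependence between the blocks is handled by a covariance identity \cite[Theorem 20.2]{LP}. Let $D_xA(\xi)=A(\xi+\delta_x)-A(\xi)$. Let $P_tA$ be the average of $A$ over the following operation: keep each particle with probability $t$, and add an independent Poisson process of intensity $(1-t)\nu$. If $A$, $A'$ and their differences are square integrable, then
\begin{equation}\label{cov}
\E[AA']=\E[A]\,\E[A']+\int\E[A_x\,D_xA']\,\nu(dx),\qquad A_x:=\int_0^1P_tD_xA\,dt .
\end{equation}

We need norms adapted to \eqref{cov}. For measurable $g\ge0$ put $\mathcal E_g(\xi)=e^{-\int g\,d\nu}\prod_{x\in\xi}(1+g(x))$. Let $\mathcal M_X$ be the set of measures $\mu$ on configurations such that $\int\mathcal E_g\,d\mu\le1$ whenever $0\le g\le e^{w_X}-1$. For a scalar or operator valued function $F$ of $\xi$ put
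\[
\|F\|_X=\sup_{\mu\in\mathcal M_X}\int\|F\|\,d\mu .
\]
The Poisson law and the measures $e^{-w_X(\xi)}\delta_\xi$ belong to $\mathcal M_X$. Thus $\E\|F\|\le\|F\|_X$ and $\|F(\xi)\|\le\|F\|_Xe^{w_X(\xi)}$. As $w$ is bounded for fixed $N$, the second bound provides all the integrability needed below. Moreover,
\begin{equation}\label{norm}
\|P_tF\|_X\le\|F\|_X,\qquad\big\|(1+e^{w_j(\xi)-m})F\big\|_{X\cup\{j\}}\le2\|F\|_X\quad(j\notin X).
\end{equation}
The first bound follows from $P_t\mathcal E_g=\mathcal E_{tg}$. For the second, define $g'$ by $1+g'=(1+g)e^{w_j}$. By \eqref{m}, $\int(g'-g)\,d\nu\le m$, and so $e^{w_j(\xi)-m}\mathcal E_g\le\mathcal E_{g'}$.

A \emph{functional} is a function of weighted configurations that ignores particles of weight zero and has continuous mixed derivatives in the weights of distinct particles. The operators $D_x$ and $P_t$ act on functionals, with kept particles retaining their weights. A \emph{majorant} of $A$ is a sequence of symmetric measurable functions $a_n:\mathbb X^n\to[0,\infty)$ such that, in the setting of Lemma~\ref{key},
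\[
\|\partial_{s_1}\cdots\partial_{s_n}A\|_X\le a_n(x_1,\dots,x_n)\prod_{i\le l}e^{w_X(x_i)} .
\]
Let $\mathcal N_X(A)$ be the infimum over all majorants of
\[
\sum_{n\ge0}\frac{1}{(2m)^n\,n!}\int a_n\,d\tilde\nu^{\otimes n}.
\]

\begin{lemma}\label{Nlem}
If the interval $\gamma$ is disjoint from $X$, then
\begin{align}
\mathcal N_{X\cup\gamma}(Ar_\gamma)&\le(4\epsilon)^{|\gamma|}\mathcal N_X(A),\label{N1}\\
\mathcal N_{X\cup\gamma}(A\,D_xr_\gamma)&\le2(4\epsilon)^{|\gamma|}w_\gamma(x)e^{w_\gamma(x)}\mathcal N_X(A).\label{N2}
\end{align}
Furthermore, with the integral understood as an upper integral,
\begin{equation}\label{N3}
\int\mathcal N_X(A_x)\,e^{-w_X(x)}\,\tilde\nu(dx)\le2m\,\mathcal N_X(A).
\end{equation}
\end{lemma}

\begin{proof}
Let $j\notin X$. By Leibniz' rule, Lemma~\ref{key} and \eqref{norm}, the product of $A$ and $R_j$ has the majorant
\[
2\epsilon\sum_{\mathcal I\subset\{1,\dots,n\}}a_{|\mathcal I|}(x_{\mathcal I})\,(n-|\mathcal I|)!\prod_{i\notin\mathcal I}w_j(x_i).
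\]
By \eqref{m}, multiplication by $R_j$ therefore costs at most a factor $2\epsilon\sum_n2^{-n}=4\epsilon$. This gives \eqref{N1}.

For \eqref{N2} write $D_xr_\gamma=\int_0^1\partial_sr_\gamma\,ds$, where $s$ is the weight of $x$. The presence of $x$ costs a factor $e^{w_j(x)}$ for each $R_j$. The derivative falls on one of the $R_j$. For that one, $\sum_n2^{-n}=2$ is replaced by $w_j(x)\sum_n(n+1)2^{-n}=4w_j(x)$.

For \eqref{N3} write $D_xA$ in the same way. A derivative of $P_tD_xA$ with respect to $n$ weights only sees the event that these $n$ particles are kept, which has probability $t^n$. Since $\int_0^1t^ndt=1/(n+1)$, \eqref{norm} shows that $A_x$ has the majorant $e^{w_X(x)}a_{n+1}(x,\cdot)/(n+1)$. Integrate over $x$ and sum over $n$.
\end{proof}

\begin{lemma}\label{nozero}
If $M$ is large, the following holds for all $N$ and $\Lambda$.
\begin{enumerate}
\item[(a)] $Z(\Lambda)\neq0$, and $|Z(\Lambda)/Z(\Lambda\setminus\{j\})-1|\le1/2$ for all $j\in\Lambda$.
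\item[(b)] If $X\cap\Lambda=\emptyset$ and $A$ is a scalar functional, then $|\E[A\,\Xi_\Lambda]|\le2\,\mathcal N_X(A)\,|Z(\Lambda)|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both claims are clear for $\Lambda=\emptyset$. Assume them for all proper subsets of $\Lambda$. Write $\bar S$ for the union of $S$ and its neighbors. Then
\[
Z(\Lambda)-Z(\Lambda\setminus\{j\})=\sum_{j\in\gamma\subset\Lambda}\E[r_\gamma\,\Xi_{\Lambda\setminus\bar\gamma}] .
\]
By \eqref{N1} and the induction hypothesis, the modulus of the right side is at most
\[
\sum_{l\ge1}l\cdot2(4\epsilon)^l\,2^{l+1}\,|Z(\Lambda\setminus\{j\})|\le\tfrac12|Z(\Lambda\setminus\{j\})| .
\]
This proves (a).

For (b) we apply \eqref{cov} with $A'=\Xi_\Lambda$. The first term is at most $\mathcal N_X(A)|Z(\Lambda)|$ in modulus. Replacing each $r_\gamma$ by $r_\gamma+D_xr_\gamma$ and expanding, we get
\[
D_x\Xi_\Lambda=\sum_{\emptyset\neq S\subset\Lambda}\Big(\prod_\gamma D_xr_\gamma\Big)\,\Xi_{\Lambda\setminus\bar S},
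\]
where $\gamma$ runs over the components of $S$. Apply (b) to $\Lambda\setminus\bar S$, with $X\cup S$ in place of $X$. Use \eqref{N2}, and the bound $|Z(\Lambda\setminus\bar S)|\le8^{|S|}|Z(\Lambda)|$ that follows from (a). The result is
\[
|\E[A_xD_x\Xi_\Lambda]|\le2|Z(\Lambda)|\,\mathcal N_X(A_x)\,e^{w_\Lambda(x)}\Big\{\exp\Big(\sum_\gamma2(32\epsilon)^{|\gamma|}w_\gamma(x)\Big)-1\Big\}.
\]
The expression in braces is at most $e^{C\epsilon w(x)}-1\le C\epsilon\,e^{bw(x)}$. Also $w_\Lambda\le w-w_X$. So by \eqref{N3} the second term in \eqref{cov} is at most $C\epsilon m\,\mathcal N_X(A)|Z(\Lambda)|$. For large $M$ we have $C\epsilon m\le1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{analytic}]
The functions $Z(\Lambda)$ are holomorphic on a polydisc around $z_0$ that does not depend on $N$. Add up the principal logarithms of $Z(\{1,\dots,j\})/Z(\{1,\dots,j-1\})$. By Lemma~\ref{nozero}(a) this gives a holomorphic logarithm of $Z$, real for real $z$, with $|\log Z|\le N$. Hence the functions on the right of \eqref{limit} are holomorphic and uniformly bounded on the polydisc. By Montel's theorem a subsequence converges to a holomorphic extension of the left side.
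\end{proof}

\section{A Ground State Energy with a Kink}\label{seckink}

In this section $d=3$, $\lambda=1$ and $v$ is radial. Multiples of the unit vector $e_3$ are identified with real numbers where convenient. We start from hard bosons for which a free and a self-trapped state, with different velocities, have almost the same energy. A first soft shell turns this into a nearly exact crossing of two isolated levels. Each further shell then suppresses the tunneling between these levels.

A \emph{shell} of radius $\sigma$ and strength $\eta$ is a form factor that is constant on $\sigma\le|k|<2\sigma$, vanishes elsewhere, and has $\int v^2/|k|=\eta$. It satisfies $\widehat\rho^{\,2}\le\eta/\sigma$. For $|u|\le1/2$ on the axis, write $H_u$ and $\Omega_u$ for $H_\varpi$ and $\Omega_\varpi$ with $\varpi=|k|-u\cdot k$. Then
\[
\eta_\varpi=\eta\,\Phi(u),\qquad\Phi(u):=\frac12\int_{-1}^1\frac{dt}{1-ut},
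\]
and $\Phi$ is strictly convex. In the state $\Omega_u$ the momentum $K$ has mean $K_u=\eta\Phi'(u)e_3$ and variance $O(\eta\sigma)$. The formula for the overlap of coherent states gives
\begin{equation}\label{overlap}
(\Omega_u,\Omega_{u'})\le\exp(-c|u-u'|^2\eta/\sigma).
\end{equation}
For $p_0,\chi>0$ put $\Psi_\chi(Q)=\min\{\chi Q^2,5p_0|Q|\}$.

\begin{lemma}\label{absorb}
There is an absolute constant $C_0$ such that, for all $q\in\R^3$,
\[
\Psi_\chi(K-K_u+q)\le C_0(\chi\eta+p_0)H_u+C_0\chi(\eta\sigma+q^2).
\]
\end{lemma}

\begin{proof}
Since $\Psi_\chi(Q+q)\le4\Psi_\chi(Q)+4\chi q^2$, we may take $q=0$. Split $f=f_1+f_2$ with $f_1=\one\{H_u\le\eta\}f$. We have $K-K_u=\int k\,b^*b+\int(kv/\varpi)(b+b^*)$. The standard bounds on $b$ and $b^*$ give
\[
\|(K-K_u)f_1\|^2\le C\|H_uf_1\|^2+C\eta H_u[f_1]+C\eta\sigma\|f_1\|^2\le C\eta\,(H_u+\sigma)[f_1].
\]
By \eqref{coh}, $|K-K_u|\le C(H_u+\eta)$, so $|K-K_u|[f_2]\le CH_u[f_2]$. Finally use $\Psi_\chi[f]\le2\Psi_\chi[f_1]+2\Psi_\chi[f_2]$.
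\end{proof}

Fix $p_0=\min\{1/40,1/(32C_0)\}$. The starting point of the construction is the next lemma, which is proved in the Appendix.

\begin{lemma}\label{pekar}
There are form factors $v_R$, each a positive constant on $R\le|k|\le2R$ and zero elsewhere, with the following property. Along a sequence $R\to\infty$, their energies $e_R(r)=E(re_3)-E(p_0e_3)$ converge uniformly on $[0,1/2]$. The left and right derivatives $u_+^0$ and $u_-^0$ of the limit at $p_0$ satisfy $J_0:=u^0_+-u^0_->0$.
\end{lemma}

Note that $|u^0_\pm|\le p_0$ by Lemma~\ref{basic}(a). In the rest of this section, $c$ and $C$ depend only on $p_0$ and $u^0_\pm$.

Let $v$ be supported in $|k|\ge\sigma$. Let $\mu_1\le\mu_2\le\mu_3$ be the first min--max values of $H^\sigma(\cdot)$. Let $0<\sigma\le\delta$, and let $P,u_+,u_-$ lie on the axis, within $J_0/4$ of $p_0,u^0_+,u^0_-$ respectively. We say that $v$ has a \emph{crossing} $(\sigma,\delta,P,u_\pm)$ if there is a number $\mathsf e$ such that, for all $|q|\le\sigma$,
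\begin{gather*}
\big|\mu_1(P+q)-\mathsf e-\min_\pm u_\pm\cdot q\big|\le\delta\sigma,\qquad
\big|\mu_2(P+q)-\mathsf e-\max_\pm u_\pm\cdot q\big|\le\delta\sigma,\\
\mu_3(P+q)\ge\mathsf e+\sigma/4 .
\end{gather*}

\subsection{The First Crossing}

\begin{lemma}\label{first}
For every $\delta>0$, the sum of a suitable $v_R$ and a shell of small radius $\sigma$ has a crossing $(\sigma,\delta,P,u_\pm)$, with $P,u_\pm$ within $J_0/8$ of $p_0,u_\pm^0$.
\end{lemma}

\begin{proof}
\emph{Step 1: two wells.}
Choose $t\to0$ and $R\to\infty$ so that $F(x)=e_R(p_0+tx)/t$ converges locally uniformly to $\min_\pm u^0_\pm x$. The function $F$ is smooth by Lemma~\ref{basic}(c), and $F''\le t$. So on compact intervals not containing $0$, $F'$ converges uniformly and $\int|F''|\to0$.

We look for points $r_\pm=p_0+tx_\pm$ with $x_+<0<x_-$. Let $u_\pm=e_R'(r_\pm)$, and let $\ell_\pm$ be the tangent planes of the energy $E_R$ of $v_R$ at $r_\pm e_3$. We want $\eta$, $P$ and $\mathsf e$ such that, for both signs,
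\begin{equation}\label{wells}
P=r_\pm+\eta\Phi'(u_\pm),\qquad\mathsf e=\ell_\pm(P)-\eta\Phi(u_\pm).
\end{equation}
The first pair of equations determines $P$ and $\eta>0$. Let $x_*$ be the point where the tangents of $F$ at $x_\pm$ meet. The second pair is then equivalent to
\begin{equation}\label{maxwell}
x_--x_*=\gamma\,(x_*-x_+),\qquad\gamma:=\frac{s-\Phi'(u_-)}{\Phi'(u_+)-s}>0,\qquad s:=\frac{\Phi(u_+)-\Phi(u_-)}{u_+-u_-}.
\end{equation}
Let $\gamma_0$ be the value of $\gamma$ at $u^0_\pm$, and consider the intervals $[-3,-\frac12]$ and $[\frac12\gamma_0,3\gamma_0]$. By the Hardy--Littlewood maximal inequality, all their points $x$ outside a set of measure $o(1)$ are \emph{regular}. This means that $|F'(y)-F'(x)|\le o(1)|y-x|$ for all $y$ in the same interval.

On the regular points, $F'-u^0_\pm$ and $F-xF'$ have supremum and Lipschitz constant $o(1)$. Extend them to the two intervals with the same bounds. With these extensions \eqref{maxwell} reads $x_-=-\gamma_0x_++o(1)$, where the error is small in the Lipschitz norm. For $x_+\in[-2,-1]$ it has a solution $x_-(x_+)$, which is bi-Lipschitz with uniform constants. So we can choose $x_+$ such that $x_+$ and $x_-$ are both regular. Then \eqref{wells} holds, with $ct\le\eta\le Ct$ and $P=p_0+O(t)$.

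\medskip\noindent\emph{Step 2: a lower bound for the hard system.}
Fix a small $\eps>0$ and put $\Psi=\Psi_{\eps/t}$. Far enough along the sequence $(t,R)$ we have $t\le\eps$ and
\begin{equation}\label{parab}
E_R(P')\ge\ell_\pm(P')-\Psi(Q)\qquad\text{if}\quad\pm(P_3'-p_0)\le\eps^2t,
\end{equation}
where $Q=P'-r_\pm e_3$. We check this in three ranges.
\begin{itemize}
\item For $|Q|\le ct$ it follows from the regularity of $x_\pm$ and from $|P'|=P'_3+O(Q^2)$.
\item For $ct\le|Q|\le5p_0t/\eps$, the convergence of $F$ gives $E_R(P')\ge\ell_\pm(P')-C\eps^2t$, while $\Psi(Q)\ge c^2\eps t$.
\item For larger $|Q|$ it follows from Lemma~\ref{basic}(a).
\end{itemize}

Now fix $t$ and $R$, and let $\sigma\to0$. Let $\psi_\pm$ be the ground states of the Hamiltonian $H_R$ of $v_R$ at $r_\pm e_3$, and put $\bar\Pi_\pm=1-|\psi_\pm\rangle\langle\psi_\pm|$. Near these momenta $H_R$ has a gap and a Lipschitz continuous ground state projection. Hence, for small $\sigma$ and all $P'$,
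\[
H_R(P')\ge E_R(P')+\sigma\bar\Pi_\pm-C'\sigma\min\{Q^2,1\},
\]
where $C'$ does not depend on $\sigma$. The last term is at most $\Psi(Q)$ when $\sigma$ is small.

\medskip\noindent\emph{Step 3: adding the shell.}
Add the shell of radius $\sigma$ and strength $\eta$, and let $|q|\le\sigma$. In \eqref{add} the hard system has momentum $P'=P+q-K$. By \eqref{wells}, $Q=q-(K-K_{u_\pm})$ and
\[
\ell_\pm(P')+Y-\phi(v\one_S)=\mathsf e+u_\pm\cdot q+H_{u_\pm}.
\]
Choose Lipschitz functions $j_\pm$ of $P'_3$, independent of $\sigma$, that are supported in the two regions of \eqref{parab} and satisfy $j_+^2+j_-^2=1$. They commute with everything except $\phi(v\one_S)$. One boson changes $P_3'$ by at most $2\sigma$. So the error in the IMS localization formula is at most $C'\sigma^2\phi(v\one_S)[|f|]\le C'\sigma^2(Y+\eta)[f]$. We absorb this error by \eqref{coh}, and the term $2\Psi(Q)$ by Lemma~\ref{absorb}. This gives
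\[
H^\sigma(P+q)[f]\ge\sum_\pm\big(\mathsf e+u_\pm\cdot q+\tfrac12H_{u_\pm}+\sigma\bar\Pi_\pm-C\eps\sigma\big)[j_\pm f].
\]
The map $f\mapsto(j_+f,j_-f)$ is an isometry. By \eqref{coh} and the min--max principle we obtain the required lower bounds on $\mu_1,\mu_2,\mu_3$, with error $C\eps\sigma$.

The trial states $\psi_\pm\otimes\Omega_{u_\pm}$ have energies $\mathsf e+u_\pm\cdot q+O(\eta\sigma)$, and $\eta\le C\eps$. Their overlap and their off-diagonal matrix element are $O(e^{-c\eta/\sigma})$. This gives the upper bounds. It remains to take $C\eps\le\delta$.
\end{proof}

\subsection{Propagation of the Crossing}

\begin{lemma}\label{step}
Let $\alpha$ be large, put $\theta=\alpha^{-3}$, and let $\delta$ be small in terms of $\alpha$. Suppose that $v$ has a crossing $(\sigma,\delta,P,u_\pm)$. Add a shell of radius $\sigma'=\theta\sigma$ and strength $\alpha\sigma'$. Then the new form factor satisfies the three inequalities of a crossing $(\sigma',\delta/2,P',u'_\pm)$, with $P'$ and $u'_\pm$ on the axis and
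\[
|P'-P|\le C\alpha\sigma',\qquad|u'_\pm-u_\pm|\le C\delta .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: structure of the old system.}
Put $h=H^\sigma(P)-\mathsf e$. Let $\Pi$ be the spectral projection onto its two lowest eigenvalues, and $\bar\Pi=1-\Pi$. Then $\|h\Pi\|\le\delta\sigma$ and $h\ge\sigma/4$ on the range of $\bar\Pi$. Lemma~\ref{basic}(a) with $|K|=\sigma$ gives
\begin{equation}\label{crude}
\pm q\cdot V\le C|q|(1+|h|/\sigma).
\end{equation}

The eigenvalues of the compression of $H^\sigma(P\pm\sigma e_3)$ to the range of $\Pi$ are upper bounds for $\mu_1$ and $\mu_2$. Using both signs, we see that $\Pi V_3\Pi$ has eigenvalues $u'_\pm=u_\pm+O(\delta)$. These are simple. So their normalized eigenvectors $\psi_\pm$ span one-dimensional representations of the group $O(2)$ fixing the axis, and are invariant under its rotations. Hence $\Pi V\Pi$ is diagonal in the basis $\psi_\pm$, with entries $u'_\pm e_3$.

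Next we show that
\begin{equation}\label{offdiag}
y(q)^2:=\|h^{-1/2}\bar\Pi\,(q\cdot V)\,\Pi\|^2\le C\delta q^2/\sigma\qquad(q\in\R^3).
\end{equation}
Let $|q|=c\sigma$ with $c$ small. Let the unit vector $f$ in the range of $\Pi$ attain the norm, and put $g=h^{-1}\bar\Pi(q\cdot V)f$. Then $h[g]=y^2$, and $\|g\|^2\le4y^2/\sigma\le Cq^2/\sigma^2$ by \eqref{crude}. Again by \eqref{crude}, replacing $f$ by $(f-g)/\|f-g\|$ lowers the expectation of $h+q\cdot V$ by at least $y^2/2$. Keeping the second basis vector of the range of $\Pi$, we get
\[
(\mu_1+\mu_2)(P+q)\le2\mathsf e+\operatorname{Tr}\Pi(h+q\cdot V)\Pi+q^2-y^2/2 .
\]
Add the same inequality for $-q$ and use the crossing. This gives $y^2\le8\delta\sigma+2q^2\le10\delta\sigma$, and \eqref{offdiag} follows by homogeneity.

We claim that, with $\chi=C\delta/\sigma$ and for all $Q\in\R^3$,
\begin{equation}\label{block}
H^\sigma(P-Q)-\mathsf e\ge\Pi(h-Q\cdot V)\Pi+\big(\sigma/20-2p_0|Q|\big)\bar\Pi-\Psi_\chi(Q).
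\end{equation}
Indeed, $H^\sigma(P-Q)=\frac12H^\sigma(P)+\frac12H^\sigma(P-2Q)-\frac12Q^2$. By Lemma~\ref{basic}(a), the $\bar\Pi$ block of the left side of \eqref{block} is therefore at least $\frac12h-\delta\sigma-2p_0|Q|-\frac12Q^2$. By \eqref{offdiag}, the off-diagonal blocks cost at most $\frac14h\bar\Pi+C\delta Q^2/\sigma$. This proves \eqref{block} with $\chi Q^2$ in place of $\Psi_\chi$. If $\chi Q^2>5p_0|Q|$, then $p_0|Q|\ge\sigma$ because $\delta$ is small. In that case \eqref{block} follows directly from $H^\sigma(P-Q)-\mathsf e\ge-\delta\sigma-2p_0|Q|$.

\medskip\noindent\emph{Step 2: adding the shell.}
Let $h_{\pm\pm}$ and $h_{+-}$ be the matrix elements of $h$ in the basis $\psi_\pm$. Choose $q_0$ on the axis so that
\[
\mathsf e':=\mathsf e+h_{\pm\pm}+u'_\pm\cdot q_0-\alpha\sigma'\Phi(u'_\pm)
\]
does not depend on the sign. For $\delta\le\theta$, both $|q_0|$ and $|\mathsf e'-\mathsf e|$ are at most $C\alpha\sigma'$. Put $P'=P+q_0$ and let $|q|\le\sigma'$. Insert \eqref{block}, with $Q=K-q_0-q$, into \eqref{add}, and subtract $\mathsf e'$. We treat the resulting blocks in turn.

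The $\bar\Pi$ block is at least $\sigma/20-C\alpha\sigma'\ge\sigma'$, by completing the square. The $\psi_\pm$ block equals $u'_\pm\cdot q+H_{u'_\pm}-\Psi_\chi(Q)$, and Lemma~\ref{absorb} gives
\[
\Psi_\chi(Q)\le\tfrac14H_{u'_\pm}+C\delta\alpha^2\theta\sigma' .
\]
The components $f_\pm$ of a unit vector in these two blocks are coupled only through $h_{+-}$. Split $f_\pm$ into a multiple of $\Omega_{u'_\pm}$ and the rest. Then \eqref{overlap} and \eqref{coh} give
\[
2|h_{+-}|\,|(f_+,f_-)|\le\delta\sigma e^{-c\alpha}+\tfrac14\sum_\pm H_{u'_\pm}[f_\pm]+C\delta^2\sigma^2/\sigma' .
\]
Altogether,
\[
H^{\sigma'}(P'+q)-\mathsf e'\ge\Big(\bigoplus_\pm\big(u'_\pm\cdot q+\tfrac12H_{u'_\pm}\big)\oplus\sigma'\Big)-\delta'\sigma',\qquad
\delta':=C\delta\Big(\frac{e^{-c\alpha}}\theta+\frac\delta{\theta^2}+\alpha^2\theta\Big).
\]
For large $\alpha$ and small $\delta$ we have $\delta'\le\delta/2$. With \eqref{coh} this gives the three lower bounds.

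For the upper bounds use the orthonormal vectors $\psi_\pm\otimes\Omega_{u'_\pm}$. Their energies are $\mathsf e'+u'_\pm\cdot q+O(\alpha^2\sigma'^2)$, and their off-diagonal matrix element is $h_{+-}(\Omega_{u'_+},\Omega_{u'_-})$. Since $\sigma\le\delta$, both errors are at most $\delta'\sigma'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{kink}]
Fix $\alpha$ large and then $\delta$ small. Start from Lemma~\ref{first}, and apply Lemma~\ref{step} repeatedly. The changes in $P$ and $u_\pm$ add up to less than $J_0/8$, so the iteration can be continued indefinitely. We obtain crossings $(\sigma_n,2^{-n}\delta,P_n,u_{\pm,n})$ with $\sigma_n=\theta^n\sigma_0$.

Let $v$ be the sum of $v_R$ and all the shells. Then $\widehat\rho=\sqrt{2|k|}\,v$ is radial and compactly supported. It is bounded, because all shells but the first have the same ratio of strength to radius.

The momenta $P_n$ converge to some $P$ with $0<|P|<1$, and $|P-P_n|\le C\alpha\theta\sigma_n$. By Lemma~\ref{basic}(b), $|E-E^{\sigma_n}|\le C\alpha\theta\sigma_n$ near $P$. Since $\mu_1=E^{\sigma_n}$, the crossing inequalities and Lemma~\ref{basic}(a) give
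\[
2E(P)-E(P+\sigma_ne_3)-E(P-\sigma_ne_3)\ge\big(J_0/2-4\delta-C\alpha^{-2}\big)\sigma_n\ge J_0\sigma_n/4
\]
for all $n$. So $E$ is not differentiable at $P$.
\end{proof}

\section*{Appendix}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

We prove Lemma~\ref{pekar}. Let $P=p_0e_3$ and $v=\sqrt g\,\one\{R\le|k|\le2R\}$, with $0\le g\le g_1$ and $R$ large. We work on the Fock space over this shell. Let $N$ be the number operator and $\psi$ the normalized ground state of $H=H(P)$, with energy $E\le1$.

Consider Pekar's trial state, a Gaussian of width $1/R$ for the particle times the optimal coherent state of the field. Its energy in the translation invariant Hamiltonian is at most $(C-cg)R^2$. By Lemma~\ref{basic}(a) this bounds $E(0)$ from above, and $E\le E(0)+1$. So we can fix $g_1$ such that $E\le-R^2$ when $g=g_1$. From here on constants may depend on $g_1$. Since $\phi(v)\le\frac12H_f+CR^2$,
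\begin{equation}\label{apriori}
\|V\psi\|^2+R\,N[\psi]\le CR^2 .
\end{equation}

\medskip\noindent\emph{A barrier in the boson number.}
We use the Gross transformation \cite{Nel}. Put $B=v/(|k|+k^2/2)$, $A=a(kB)$ and $\Sigma=\int vB\le CR$. Let $U$ be the Weyl operator with $U^*a(k)U=a(k)+B(k)$. Then $U^*VU=V-A-A^*$, and
\[
\tilde H:=U^*HU=\tfrac12V^2+H_f-\Sigma-V\cdot A-A^*\cdot V+\tfrac12(A^2+A^{*2})+A^*\cdot A .
\]
Taking the vacuum expectation gives $E+\Sigma\le1$. We have $\|B\|^2\le C/R$ and $\|kB\|^2\le CR$. In three dimensions we also have $\sup_Q\int|kB|^2|Q-k|^{-2}dk\le C/R$. The Cauchy--Schwarz inequality therefore gives, for an $n$-boson vector $f_n$,
\begin{equation}\label{hardy}
\|Af_n\|\le C(n/R)^{1/2}\|Vf_n\|,\qquad\|A^*f_n\|\le C\|Af_n\|+CR^{1/2}\|f_n\| .
\end{equation}
For $n\le\eps R$ it follows that
\begin{align*}
|(Vf_{n-1},Af_n)|&\le C\sqrt\eps\,\|Vf_{n-1}\|\|Vf_n\|,\\
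|(f_{n-2},A^2f_n)|&\le C\big(\eps\|Vf_{n-2}\|+\sqrt n\,\|f_{n-2}\|\big)\|Vf_n\| .
\end{align*}
Fix $\eps$ small. Then
\begin{equation}\label{barrier}
\tilde H+\Sigma\ge\tfrac14(V^2+RN)-C\qquad\text{on the subspace }N\le\eps R .
\end{equation}

Let $f=U^*\psi$, with components $f_n$, and put $n_0=\lfloor\eps R/2\rfloor$. Define
\[
T_m=\sum_{|n-n_0|\le m}(V^2+RN)[f_n].
\]
By \eqref{apriori}, $T_m\le CR^2$. For $2\le m\le n_0/2$, test $(\tilde H-E)f=0$ against $\one\{|N-n_0|\le m\}f$. The operator $\tilde H$ changes $N$ by at most two, so \eqref{barrier} and the two bounds preceding it give $T_m\le C(T_{m+2}-T_{m-2})$. Thus $T_m$ grows geometrically, and $T_2\le Ce^{-cR}$. Consequently $\hat f=\one\{N\le n_0\}f$ satisfies
\begin{equation}\label{light}
|(\tilde H-E)[\hat f]|\le CT_2\le Ce^{-cR}.
\end{equation}

The number $\|\hat f\|^2$ depends continuously on $g$ and equals $1$ at $g=0$. If it is at least $1/2$, then \eqref{barrier} and \eqref{light} give $E\ge-CR$, which fails at $g=g_1$. So we can choose $g$ with $\|\hat f\|^2=1/2$. This defines $v_R$.

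\medskip\noindent\emph{A fast state.}
By \eqref{barrier} and \eqref{light}, $(V^2+RN)[\hat f]\le C$. Together with \eqref{hardy} this gives
\[
(V-A-A^*)[\hat f]=P\|\hat f\|^2+O(R^{-1/2}).
\]
Using $U\hat f$ as a trial state, we obtain for $|q|\le1$
\begin{equation}\label{fast}
e_R(p_0+q)\le p_0q+q^2/2+O(R^{-1/2}).
\end{equation}

\medskip\noindent\emph{The ground state is slower.}
We have $N[f]\ge n_0/2$, so $N[\psi]\ge cR$. Hence $\phi(v)[\psi]\ge H_f[\psi]-1\ge cR^2$. Split $v=v'+v''$, where $v'$ is the part with $|k_1|\ge sR$. Following Lieb and Yamazaki \cite{LY}, write $a(v')=[V_1,a(v'/k_1)]$. With \eqref{apriori} this gives
\[
\phi(v)[\psi]\le C\sqrt s\,R^2+Cs^{-1}R\,\|V_1\psi\| .
\]
Taking $s$ small, we find $\|V_1\psi\|\ge cR$. On the other hand, the double commutator formula gives
\[
(H-E)[V_1\psi]=\tfrac12\phi(k_1^2v)[\psi]\le CR^4 .
\]
By symmetry $V_1\psi$ is orthogonal to $\psi$. Rotation invariance, second order perturbation theory and the Cauchy--Schwarz inequality now yield
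\[
\frac{e_R'(p_0)}{p_0}=\partial_{P_1}^2E(P)=1-2(H-E)^{-1}[V_1\psi]\le1-\frac{2\|V_1\psi\|^4}{(H-E)[V_1\psi]}\le1-c .
\]
Since $e_R(r)-r^2/2$ is concave,
\begin{equation}\label{slow}
e_R(p_0+q)\le(1-c)p_0q+q^2/2\qquad(q\ge0).
\end{equation}

By Lemma~\ref{basic}(a) the functions $e_R$ are uniformly Lipschitz on $[0,1/2]$, so a subsequence converges uniformly. The limit minus $r^2/2$ is concave. Its one-sided derivatives at $p_0$ therefore exist, and \eqref{fast} and \eqref{slow} give $u_+^0\ge p_0$ and $u^0_-\le(1-c)p_0$. \qed

\end{document}
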